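\documentclass[]{elsarticle}

\makeatletter
\def\ps@pprintTitle{\let\@oddhead\@empty\let\@evenhead\@empty
 \def\@oddfoot{}\let\@evenfoot\@oddfoot}
\makeatother

\usepackage[margin=1in]{geometry}
\usepackage{mathrsfs}
\usepackage{amssymb, amsthm, amsmath}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newdefinition{definition}{Definition}
\newdefinition{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{frontmatter}

\title{A Short Proof of the It\^o Formula for Rosenblatt Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the It\^o-type formula of \v{C}oupek, Duncan, and Pasik-Duncan for processes driven by a fractional Brownian motion and a Rosenblatt process. The formula is obtained by duality from the Leibniz rule, without conversion between forward and Skorokhod integrals. Only some of the original hypotheses are used. It is also shown that the hypotheses on the sample paths and on the fractional stochastic derivatives of the process follow from the integrability of its coefficients.
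\end{abstract}

\end{frontmatter}

\section{Introduction}

Self-similar processes with stationary increments are common models for noise with long memory. The Gaussian ones are the fractional Brownian motions, for which It\^o formulas are well established, e.g. \cite{AN03,DHP00}. The simplest non-Gaussian ones that arise in non-central limit theorems are the Rosenblatt processes, see \cite{Taq11}. A Rosenblatt process $R^H$, $1/2<H<1$, has the covariance of a fractional Brownian motion but lies in the second Wiener chaos, and this changes the form of its chain rule.

Skorokhod integrals with respect to $R^H$ were introduced by Tudor \cite{Tud08}, whose It\^o formula is conditional on the existence of two trace terms. Arras gave a white-noise formula in the form of a series \cite{Arr15} and later identified the trace terms for smooth functions of $R^H$ \cite{Arr16}. More recently, Bellingeri and Ferrucci \cite{BF25} obtained a formula for entire functions of $R^H$ in terms of a different integral, defined by the law of the process.

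These formulas concern functions of $R^H$ itself. \v{C}oupek, Duncan, and Pasik-Duncan \cite[Proposition 5]{CDP} treated functions of the processes
\begin{equation}\label{eq:x}
 x_t=x_0+\int_0^t\vartheta_s\dd s+2c_H^{B,R}\int_0^t\varphi_s\,\delta B_s^{\frac H2+\frac12}+\int_0^t\psi_s\,\delta R_s^H,
\end{equation}
whose coefficients may be random and anticipating, and showed that $f(t,x_t)$ is again of this form. In their proof, the Skorokhod integrals are converted to forward integrals, multiplied by a random variable, and converted back. The correction terms are then cancelled against each other, and a stochastic Fubini theorem is used in the passage to the limit. The conversions rest on two separate limit theorems \cite[Propositions 2 and 4]{CDP}, which impose regularity conditions on $\varphi$ and $\psi$. No other proof in this generality seems to be available.

The proof given here omits the conversions, the cancellations, and the stochastic Fubini theorem. With $F_s=\partial_xf(s,x_s)$ and $S_\eps=\eps^{-1}\int_0^{t-\eps}F_s(x_{s+\eps}-x_s)\dd s$, it runs as follows.
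\begin{enumerate}[label=\emph{Step \arabic*.}, leftmargin=*]
\itemsep0em
\item The limit of $S_\eps$ is found from Taylor's formula.
\item The Leibniz rule is applied to the product of $F_s$ and a polynomial random variable $P$. The coefficients of $P$ and of its first two derivatives converge to the three integrands of the It\^o formula.
\item The duality formula shows that $S_\eps$ is exactly of the form \eqref{eq:x} with these coefficients.
\end{enumerate}

The tools are classical. The regularization in Step 1 is that of Russo and Vallois \cite{RV95}, and it is also the first step in \cite{CDP}. Moving a random factor directly inside a Skorokhod integral is the method of Nualart and Pardoux \cite{NP88} for the Wiener process; the rule for multiple integrals is in \cite[Lemma 2.1]{NN10}. The closest precedent for Steps 2 and 3 is the computation by Arras \cite{Arr16} of the $S$-transform of $F(R^H_s)(R^H_{s+\eps}-R^H_s)$. The observation made here is that such a computation can be applied at once to the increments of a general process \eqref{eq:x}, so that no derivative of $\varphi$ or $\psi$ is ever evaluated on the diagonal.

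Section~\ref{sec:prelim} fixes the notation and states the textbook results that are used. Section~\ref{sec:int} contains the only lemma, and Section~\ref{sec:ito} contains the formula and its proof. No result of \cite{CDP} is assumed. In Section~\ref{sec:app}, which is not needed for the theorem of \cite{CDP}, two further hypotheses are removed.

\section{Preliminaries}\label{sec:prelim}

Throughout, $H\in(1/2,1)$ and $T>0$ are fixed, and $A\lesssim B$ stands for $A\le cB$ with a constant $c$ that does not depend on the running variables.

\subsection{Facts from Malliavin calculus}

Let $(\Omega,\mathscr F,\mathbb P)$ be generated by a two-sided Wiener process. The polynomials in Wiener integrals of functions from $L^2(\R)$ form an algebra $\mathcal P$, which is dense in $L^r(\Omega)$ for $r<\infty$. The Malliavin derivatives are denoted by $D^j$, their adjoints by $\delta^j$, and the Sobolev--Watanabe spaces by $\D^{n,r}$, with $\D^{0,r}=L^r(\Omega)$. The following facts are standard.
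\begin{enumerate}[label=(M\arabic*)]
\itemsep0em
\item\label{M1} The operator $\delta^j:\D^{n+j,r}(L^2(\R^j))\to\D^{n,r}$ is bounded for $n\ge0$ and $2\le r<\infty$ \cite[Theorem 2.5.5]{NP12}, and $\E[G\,\delta^j(v)]=\E\langle D^jG,v\rangle_{L^2(\R^j)}$ for $G\in\D^{j,2}$ and $v\in\mathrm{Dom}(\delta^j)$.
\item\label{M2} If $1/r=1/r_1+1/r_2<1$, then $\|G_1G_2\|_{\D^{n,r}}\lesssim\|G_1\|_{\D^{n,r_1}}\|G_2\|_{\D^{n,r_2}}$ and the Leibniz rule holds, also if one factor is Hilbert-valued \cite[Proposition 1.5.6]{Nua06}.
\item\label{M3} If $G\in\D^{1,r}$ and $\phi\in\mathscr C^1(\R)$ has a bounded derivative, then $\phi(G)\in\D^{1,r}$ and $D\phi(G)=\phi'(G)DG$. If $G\in\D^{1,1}$ vanishes on an event, then so does $DG$, almost surely \cite[Propositions 1.2.3 and 1.3.16]{Nua06}.
\end{enumerate}

\subsection{The fractional kernel}

Let $k_u(y)=(u-y)^{\frac H2-1}/\Gamma(\frac H2)$ for $y<u$, and let $k_u(y)=0$ otherwise. For $j=1,2$, define
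\begin{equation*}
 (K_jg)(y)=\int_0^Tg_u\,k_u^{\otimes j}(y)\dd u,\quad y\in\R^j,\qquad
 (K_j^*h)(u)=\int_{\R^j}h(y)\,k_u^{\otimes j}(y)\dd y,\quad u\in[0,T].
\end{equation*}
For $j=0,1,2$, define conjugate exponents by $1/q_j=j(1-H)/2$ and $1/p_j=1-1/q_j$. Thus
\begin{equation*}
 p_0=1,\quad p_1=\frac2{1+H},\quad p_2=\frac1H<2,\qquad q_1=\frac2{1-H}>4,\quad q_2=\frac1{1-H}>2.
\end{equation*}
By scaling, $\int_\R k_u(y)k_v(y)\dd y=\beta|u-v|^{H-1}$ with a finite constant $\beta$. The Hardy--Littlewood--Sobolev inequality \cite[Theorem 4.3]{LL01} states that $\iint a_ua_v|u-v|^{-\gamma}\dd u\dd v\lesssim\|a\|^2_{L^p}$ for $a\ge0$, $0<\gamma<1$, and $1/p=1-\gamma/2$. With $\gamma=j(1-H)$ it gives, for $g,h\ge0$ and $j=1,2$,
\begin{equation}\label{eq:HLS}
 \|K_jg\|_{L^2(\R^j)}\lesssim\|g\|_{L^{p_j}(0,T)}\qquad\text{and, by duality,}\qquad
 \|K_j^*h\|_{L^{q_j}(0,T)}\lesssim\|h\|_{L^2(\R^j)}.
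\end{equation}
Since the kernels are non-negative, \eqref{eq:HLS} extends to functions with values in a separable Hilbert space, and the integrals converge absolutely almost everywhere.

\section{Stochastic integration}\label{sec:int}

The integrals and derivatives of \cite{CDP} are now written in a common notation.

\begin{definition}
For $j=1,2$, let $J_jg=\delta^j(K_jg)$ and $\nabla^{(j)}_uG=(K_j^*D^jG)(u)$. Let also $J_0g=\int_0^Tg_u\dd u$ and $\nabla^{(0)}_uG=G$. The \emph{Skorokhod integrals} with respect to the fractional Brownian motion and the Rosenblatt process are
\begin{equation*}
 \int_0^tg_u\,\delta B_u^{\frac H2+\frac12}=c^B_{\frac H2+\frac12}J_1(\mathbf 1_{[0,t]}g),\qquad
 \int_0^tg_u\,\delta R^H_u=c^R_HJ_2(\mathbf 1_{[0,t]}g).
\end{equation*}
The positive constants are those for which the two processes, obtained for $g\equiv1$, have variances $t^{H+1}$ and $t^{2H}$. Finally, $c_H^{B,R}=c_H^R/c^B_{\frac H2+\frac12}$.
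\end{definition}

In the notation of \cite{CDP}, $\nabla^{(1)}_uG=(\nabla^{\frac H2}G)(u)$ and $\nabla^{(2)}_uG=(\nabla^{\frac H2,\frac H2}G)(u,u)$. Parts 1) and 3) of the next lemma also appear there.

\begin{lemma}\label{lem}
Let $j\in\{1,2\}$, let $n\ge0$ be an integer, and let $2\le r<\infty$.
\begin{enumerate}[label=\upshape{\arabic*)}]
\itemsep0em
\item The operator $J_j$ is bounded from $L^{p_j}(0,T;\D^{n+j,r})$ to $\D^{n,r}$.
\item If $r\le q_j$, then $\nabla^{(j)}$ is bounded from $\D^{n+j,r}$ to $L^{q_j}(0,T;\D^{n,r})$.
\item If $g\in L^{p_j}(0,T;\D^{j,2})$ and $G\in\D^{j,2}$, then
\begin{equation}\label{eq:dual}
 \E[G\,J_jg]=\int_0^T\E\big[g_u\nabla_u^{(j)}G\big]\dd u.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V=L^2(\R^l)$, $l\ge0$. Apply \eqref{eq:HLS} for fixed $\omega$, take norms in $L^r(\Omega)$, and exchange the norms in $u$ and $\omega$ by Minkowski's inequality. Since $p_j\le r$ in the first line and $r\le q_j$ in the second, this gives
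\begin{align*}
 \|K_jD^lg\|_{L^r(\Omega;L^2(\R^j;V))}&\lesssim\|D^lg\|_{L^{p_j}(0,T;L^r(\Omega;V))},\\
 \|K_j^*D^{j+l}G\|_{L^{q_j}(0,T;L^r(\Omega;V))}&\lesssim\|D^{j+l}G\|_{L^r(\Omega;L^2(\R^j;V))}.
\end{align*}
For $\mathcal P$-valued step functions $g$ and for $G\in\mathcal P$, the left-hand sides are the norms of $D^lK_jg$ and $D^l\nabla^{(j)}G$. Density gives 2), and density with \ref{M1} gives 1). Finally, $\E[G\,J_jg]=\E\langle D^jG,K_jg\rangle$ by \ref{M1}, and \eqref{eq:dual} follows from Fubini's theorem, which applies by \eqref{eq:HLS}.
\end{proof}

For $j=0$, part 1) is trivial, and so is \eqref{eq:dual} whenever $G$ and $g$ have conjugate moments.

\section{The It\^o formula}\label{sec:ito}

Let $x_0\in\R$ and let $x$ be given by \eqref{eq:x}, where
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $\vartheta\in L^1(0,T;\D^{2,4})$, $\varphi\in L^{\frac2{1+H}}(0,T;\D^{3,4})$, and $\psi\in L^{\frac1H}(0,T;\D^{4,8})$.
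\end{enumerate}
With $g^0=\vartheta$, $g^1=2c_H^R\varphi$, and $g^2=c_H^R\psi$, equation \eqref{eq:x} reads
\begin{equation}\label{eq:incr}
 x_t-x_s=\sum_{j=0}^2J_j\big(\mathbf 1_{[s,t]}g^j\big),\qquad 0\le s\le t\le T.
\end{equation}
Put $E_1=\D^{1,4}$ and $E_2=L^2(\Omega)$. By Lemma~\ref{lem}, $s\mapsto x_s$ is continuous in $\D^{2,4}$ and $s\mapsto\nabla^{(j)}x_s$ is continuous in $L^{q_j}(0,T;E_j)$. A version of $\nabla^{(j)}_ux_s$ that is jointly measurable in $(s,u)$ is used below.

\begin{proposition}\label{prop:ito}
Let $f\in\mathscr C^2([0,T]\times\R)$ with $f(t,\cdot)\in\mathscr C^3(\R)$ for every $t$, and write
\begin{equation*}
 y_s=f(s,x_s),\qquad F_s=\partial_xf(s,x_s),\qquad F'_s=\partial_x^2f(s,x_s),\qquad F''_s=\partial_x^3f(s,x_s).
\end{equation*}
Assume \ref{A1} and the following:
\begin{enumerate}[label=\upshape{(A\arabic*)},start=2]
\itemsep0em
\item\label{A2} The processes $F$, $F'$, $F''$ are essentially bounded on $[0,T]$ in $\D^{2,4}$, $\D^{1,8}$, $L^8(\Omega)$, respectively.
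\item\label{A3} The paths of $x$ are continuous and $\eps^{-1}\int_0^{T-\eps}(x_{s+\eps}-x_s)^2\dd s\to0$ in probability as $\eps\downarrow0$.
\item\label{A4} For $j=1,2$, there is $m_j\in L^{q_j}(0,T)$ such that, for almost every $u$, the function $s\mapsto\nabla^{(j)}_ux_s\in E_j$ is essentially bounded by $m_j(u)$ and has an essential limit as $s\uparrow u$. This limit is denoted by $\nabla^{(j)}_ux_u$.
\end{enumerate}
Then, for every $t\in[0,T]$, the integrals below exist and almost surely
\begin{equation}\label{eq:ito}
 y_t=y_0+\int_0^t\tilde\vartheta_s\dd s+2c_H^{B,R}\int_0^t\tilde\varphi_s\,\delta B_s^{\frac H2+\frac12}+\int_0^t\tilde\psi_s\,\delta R_s^H,
\end{equation}
where
\begin{align*}
 \tilde\vartheta_s&=\partial_tf(s,x_s)+F_s\vartheta_s+2c_H^RF'_s(\nabla^{(1)}_sx_s)\varphi_s
   +c_H^R\big[F'_s\nabla^{(2)}_sx_s+F''_s(\nabla^{(1)}_sx_s)^2\big]\psi_s,\\
 \tilde\varphi_s&=F_s\varphi_s+F'_s(\nabla^{(1)}_sx_s)\psi_s,\\
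 \tilde\psi_s&=F_s\psi_s.
\end{align*}
\end{proposition}

\begin{remark}
Proposition~\ref{prop:ito} contains \cite[Proposition 5]{CDP}, which has the same conclusion and the same smoothness assumption on $f$. The other hypotheses made there compare as follows.
\begin{enumerate}[label=(\roman*)]
\itemsep0em
\item Conditions (X1)--(X3) include \ref{A1} with the moment exponents $4,4,8$ raised to $2(\alpha+2)$, $2(\alpha+2)$, $4(\alpha+2)$, where $\alpha\ge0$. Condition (X4) is \ref{A2}.
\item The paths of $x$ are assumed to be H\"older continuous of an order greater than $1/2$, which implies \ref{A3}.
\item Conditions (X5) and (X7) are \ref{A4} with constant $m_j$, with the stronger norms of $\D^{1,8}$ and $L^8(\Omega)$, and with the diagonal values as the limits. (The second limit in (X5) is read with $\nabla^{\frac H2,\frac H2}$ in both terms.)
\item The bound $|\partial_x^3f(t,x)|\le C_t(1+|x|^\alpha)$, condition (X6), and parts (a) and (b) of (X2) and (X3) are not needed.
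\end{enumerate}
\end{remark}

\begin{proof}[Proof of Proposition~\ref{prop:ito}]
The hypotheses pass to every interval $[0,t]$, so let $t=T$. For $0<\eps<T$, set
\begin{equation*}
 S_\eps=\frac1\eps\int_0^{T-\eps}F_s(x_{s+\eps}-x_s)\dd s\in L^2(\Omega).
\end{equation*}

\emph{Step 1: Taylor's formula.} Each path $(s,x_s)$ stays in a compact rectangle, so that
\begin{equation*}
 y_{s+\eps}-y_s=\eps\,\partial_tf(s,x_s)+F_s(x_{s+\eps}-x_s)+O\big(\eps^2+(x_{s+\eps}-x_s)^2\big)
\end{equation*}
with a constant that depends only on the path. Integrate over $(0,T-\eps)$ and divide by $\eps$. The left-hand side becomes $\eps^{-1}\int_{T-\eps}^Ty_s\dd s-\eps^{-1}\int_0^\eps y_s\dd s$, and \ref{A3} gives
\begin{equation}\label{eq:step1}
 S_\eps\longrightarrow y_T-y_0-\int_0^T\partial_tf(s,x_s)\dd s\qquad\text{in probability.}
\end{equation}

\emph{Step 2: The Leibniz rule.} For almost every $s$, both $F_s$ and $F'_s$ belong to $\D^{1,4}$. On the event $\{|x_s|\le N\}$ they agree with compactly supported $\mathscr C^1$ functions of $x_s$. Hence $DF_s=F'_sDx_s$ and $DF'_s=F''_sDx_s$ by \ref{M3}, and $D^2F_s=F'_sD^2x_s+F''_sDx_s\otimes Dx_s$ by \ref{M2}. Let $P\in\mathcal P$. Expand $D^j(PF_s)$ by the Leibniz rule, apply $K_j^*$, and use $K_2^*(a\otimes b)=K_1^*a\cdot K_1^*b$. The result is that, for almost every $(s,u)$,
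\begin{equation}\label{eq:leibniz}
 \sum_{j=0}^2g^j_u\,\nabla^{(j)}_u(PF_s)=\sum_{i=0}^2h^i(s,u)\,\nabla^{(i)}_uP,
\end{equation}
where
\begin{align*}
 h^2(s,u)&=g^2_uF_s,\\
 h^1(s,u)&=g^1_uF_s+2g^2_uF'_s\nabla^{(1)}_ux_s,\\
 h^0(s,u)&=g^0_uF_s+g^1_uF'_s\nabla^{(1)}_ux_s+g^2_uF'_s\nabla^{(2)}_ux_s+g^2_uF''_s(\nabla^{(1)}_ux_s)^2.
\end{align*}
The same formulas define $h^i(u,u)$, and
\begin{equation}\label{eq:diag}
 h^0(u,u)=\tilde\vartheta_u-\partial_tf(u,x_u),\qquad h^1(u,u)=2c_H^R\tilde\varphi_u,\qquad h^2(u,u)=c_H^R\tilde\psi_u.
\end{equation}

Let $V_0=L^{4/3}(\Omega)$, $V_1=\D^{1,2}$, and $V_2=\D^{2,2}$, and let $\|g^j_u\|$ be the norm that appears in \ref{A1}. By \ref{M2}, \ref{A2}, and \ref{A4}, for almost every $(s,u)$,
\begin{equation}\label{eq:bounds}
\begin{aligned}
 \|h^2(s,u)\|_{V_2}&\lesssim\|g^2_u\|,\\
 \|h^1(s,u)\|_{V_1}&\lesssim\|g^1_u\|+\|g^2_u\|m_1(u),\\
 \|h^0(s,u)\|_{V_0}&\lesssim\|g^0_u\|+\|g^1_u\|m_1(u)+\|g^2_u\|\big(m_2(u)+m_1(u)^2\big).
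\end{aligned}
\end{equation}
Indeed, the reciprocal moment exponents of the factors add up, term by term, to $\frac38$ in $h^2$, to $\frac12,\frac12$ in $h^1$, and to $\frac12,\frac58,\frac34,\frac34$ in $h^0$. The bound for $h^i$ belongs to $L^{p_i}(0,T)$ because $1/p_j+1/q_{j-i}=1/p_i$ and $q_1=2q_2$.

The processes $F,F',F''$ are strongly measurable in the spaces of \ref{A2}. This follows from Pettis's theorem, as these spaces are separable and the functionals $\E[P\,\cdot\,]$ separate their points. So almost every $u$ is a Lebesgue point of all three at which \ref{A4} holds (see \cite[Sections 1.1 and 2.3]{HNVW} for both facts on vector-valued functions). For such $u$, replace $s$ by $u$ in one factor at a time and use \ref{M2} as in \eqref{eq:bounds}. This gives $\eps^{-1}\int_{u-\eps}^u\|h^i(s,u)-h^i(u,u)\|_{V_i}\dd s\to0$. By \eqref{eq:bounds} and dominated convergence,
\begin{equation}\label{eq:conv}
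 h^i_\eps(u):=\frac1\eps\int_{(u-\eps,u)\cap(0,T-\eps)}h^i(s,u)\dd s\longrightarrow h^i(u,u)\qquad\text{in }L^{p_i}(0,T;V_i).
\end{equation}

\emph{Step 3: Duality.} Since $PF_s\in\D^{2,2}$, formulas \eqref{eq:incr}, \eqref{eq:dual}, \eqref{eq:leibniz}, and again \eqref{eq:dual} give
\begin{align*}
 \E[PS_\eps]&=\frac1\eps\int_0^{T-\eps}\int_s^{s+\eps}\sum_{j=0}^2\E\big[g^j_u\,\nabla^{(j)}_u(PF_s)\big]\dd u\dd s\\
 &=\sum_{i=0}^2\int_0^T\E\big[h^i_\eps(u)\,\nabla^{(i)}_uP\big]\dd u
 =\E\Big[P\sum_{i=0}^2J_ih^i_\eps\Big].
\end{align*}
The integrals in $s$ and $u$ may be exchanged by \eqref{eq:bounds}, because $P\in L^4(\Omega)$ and $\nabla^{(i)}P\in L^{q_i}(0,T;L^2(\Omega))$ for $i=1,2$. As $\mathcal P$ is dense in $L^4(\Omega)$, it follows that $S_\eps=\sum_iJ_ih^i_\eps$. By Lemma~\ref{lem}, each $J_i$ is bounded from $L^{p_i}(0,T;V_i)$ to $L^{4/3}(\Omega)$. Therefore \eqref{eq:conv} and \eqref{eq:diag} yield
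\begin{equation*}
 S_\eps\longrightarrow J_0\big(\tilde\vartheta-\partial_tf(\cdot,x_\cdot)\big)+2c_H^RJ_1\tilde\varphi+c_H^RJ_2\tilde\psi\qquad\text{in }L^{4/3}(\Omega).
\end{equation*}
Comparison with \eqref{eq:step1} gives \eqref{eq:ito}.
\end{proof}

\section{Removal of the regularity assumptions}\label{sec:app}

Conditions \ref{A3} and \ref{A4} hold automatically. For \ref{A4}, Kolmogorov's continuity criterion is applied with $u$ in the role of the random parameter. This idea is akin to the maximal inequality of Christ and Kiselev \cite{CK01}.

The criterion is used in the following form, which is \cite[Theorem I.2.1]{RY99} after a change of time. Let $\lambda$ be continuous and strictly increasing on $[0,T]$, let $M$ be a finite measure space, let $E$ be a separable Banach space, and let $r>1/H$. If $Z:[0,T]\to L^r(M;E)$ satisfies $\|Z_t-Z_s\|_{L^r(M;E)}\lesssim|\lambda(t)-\lambda(s)|^H$, then $Z$ has a modification with continuous paths, and $\sup_t\|Z_t\|_E\in L^r(M)$ for this modification.

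\begin{proposition}\label{prop:auto}
If \ref{A1} holds, then $x$ has a modification that satisfies \ref{A3} and \ref{A4}.
\end{proposition}

\begin{proof}
Let $\lambda(t)=t+\sum_{j=0}^2\int_0^t\|g^j_u\|^{p_j}\dd u$. Since $1/p_j\ge H$, formula \eqref{eq:incr} and Lemma~\ref{lem} give
\begin{equation}\label{eq:holder}
 \|x_t-x_s\|_{\D^{2,4}}\lesssim|\lambda(t)-\lambda(s)|^H.
\end{equation}
The criterion with $M=\Omega$ and $r=4$ provides continuous paths. Moreover, $\eps^{-1}\int_0^{T-\eps}(\lambda(s+\eps)-\lambda(s))\dd s\le\lambda(T)$, so that
\begin{equation*}
 \E\,\frac1\eps\int_0^{T-\eps}(x_{s+\eps}-x_s)^2\dd s\lesssim\lambda(T)\sup_s\big(\lambda(s+\eps)-\lambda(s)\big)^{2H-1}\longrightarrow0.
\end{equation*}
This is \ref{A3}. By \eqref{eq:holder} and part 2) of Lemma~\ref{lem}, the criterion also applies to $Z_s(u)=\nabla^{(j)}_ux_s$ with $M=[0,T]$, $E=E_j$, and $r=q_j>2>1/H$. The continuous modification $\tilde Z$ agrees with $Z$ for almost every $(s,u)$. Hence \ref{A4} holds with $m_j(u)=\sup_s\|\tilde Z_s(u)\|_{E_j}$ and with the limit $\tilde Z_u(u)$.
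\end{proof}

\begin{remark}
The criterion has two more consequences.
\begin{enumerate}[label=(\roman*)]
\itemsep0em
\item The limits in \ref{A4} are the actual diagonal values. Indeed, the proof of Lemma~\ref{lem} also bounds $K_j^*|D^jG|$, so the criterion applies to $Z_s(u)=k_u^{\otimes j}D^jx_s$ with $E=L^2(\Omega;L^1(\R^j))$. For almost every $u$, the continuous modification equals $Z_s(u)$ for rational $s$, and then for all $s$ because $D^jx_s$ is continuous in $L^2(\Omega\times\R^j)$. Thus the integral that defines $\nabla_u^{(j)}x_s$ converges absolutely and is continuous in $L^2(\Omega)$ at every $s$, including $s=u$.
\item The argument for \eqref{eq:holder}, with $L^2(\Omega)$ in place of $\D^{2,4}$, shows that both stochastic integrals in \eqref{eq:ito} have continuous modifications. For these, \eqref{eq:ito} holds for all $t$ outside a single null set.
\end{enumerate}
\end{remark}

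Under a growth bound that is uniform in time, only the integrability of the coefficients remains to be checked.

\begin{corollary}
Let $f$ be as smooth as in Proposition~\ref{prop:ito} and let $|\partial_x^3f(t,x)|\le C(1+|x|^\alpha)$ with $\alpha\ge0$. If \ref{A1} holds with all three moment exponents replaced by $r=8(\alpha+1)$, then \eqref{eq:ito} holds.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:auto}, only \ref{A2} has to be verified. By Lemma~\ref{lem}, $x$ is bounded in $\D^{2,r}$. Integration in $x$ gives $|\partial_x^if(t,x)|\lesssim1+|x|^{\alpha+3-i}$ for $i=1,2,3$. The functions $\partial_xf(t,x)\chi(x/N)$, where $\chi$ is a smooth cutoff, and their first two $x$-derivatives obey the same bounds uniformly in $N\ge1$. Apply \ref{M3}, \ref{M2}, and H\"older's inequality to them and let $N\to\infty$. Since $r\ge4(\alpha+2)$, the norms $\|F_s\|_{\D^{2,4}}$, $\|F'_s\|_{\D^{1,8}}$, and $\|F''_s\|_{L^8(\Omega)}$ are all at most a constant times $(1+\|x_s\|_{\D^{2,r}})^{\alpha+2}$.
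\end{proof}

For $\vartheta=\varphi=0$, this gives \cite[Proposition 6]{CDP} without its conditions (Z2) and (Z3) on the derivatives of $\psi$.

\section{A concluding remark}

The It\^o formula is the adjoint of the Leibniz rule \eqref{eq:leibniz}. The fractional Brownian integral comes from the mixed term in $D^2(PF_s)$, and the third derivative of $f$ comes from $D^2F_s$. The order two of the chaos enters only through the number of terms in \eqref{eq:leibniz} and through the exponents. This suggests that the same three steps apply to Hermite processes of higher order, an extension conjectured in \cite{Arr16,CDP} that is not carried out here.

\end{document}
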